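\documentclass[journal, onecolumn, draftcls]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Thp}{\Theta_{\text{p}}}
\newcommand{\Cp}{C_{0,\text{p}}}
\newcommand{\Hs}{\mathcal{H}^*}
\newcommand{\Hf}{\mathcal{H}_{\text{f}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Potential Zero-Error Capacity of Typewriter Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potential zero-error capacity of a channel is the largest amount by which it can increase the zero-error capacity of a second channel used in parallel. We determine this quantity for all typewriter channels with positive zero-error capacity, and find that it equals the zero-error capacity with feedback. Thus the pentagon, whose Shannon capacity is $\sqrt5$, can multiply the Shannon capacity of another graph by a factor arbitrarily close to $5/2$, and a cycle of odd length $q$ by a factor arbitrarily close to $q/2$. It follows that perfect graphs are the only ones whose induced subgraphs all satisfy Shannon's 1956 additivity conjecture with every partner. For an arbitrary channel we prove that Haemers' rank bound, minimized over all algebras with a rank function, is a \emph{lower} bound on the potential capacity. Finally, for odd typewriter channels used alone, we give a converse which improves on Lov\'asz's bound at block lengths between $\log q$ and $q^2/\log q$. It shows that codes which cover all but a fraction $O(1/q)$ of the outputs have length $O(\log q)$, the order attained by Baumert et al.\ in 1971.
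\end{abstract}

\section{Introduction}

Let $w\geq 2$ and $q\geq 2w$, and let $W$ be a channel from $\Z_q$ to $\Z_q$ such that
\begin{equation}\label{eq:typewriter}
W(y|x)>0\quad\Longleftrightarrow\quad y-x\in\{0,1,\ldots,w-1\}\,.
\end{equation}
We call $W$ a typewriter channel of width $w$. The usual typewriter channel, whose reliability function was studied by Dalai and Polyanskiy \cite{dalai-polyanskiy}, is the case $w=2$. Logarithms are binary throughout.

Each input of $W$ occupies $w$ of the $q$ outputs, so the zero-error capacity satisfies $C_0(W)\leq\log(q/w)$. This packing bound is the zero-error capacity with feedback \cite{shannon-1956}, and it is the ordinary capacity when the noise is uniform. Without feedback it is attained when $w$ divides $q$. For $w=2$ and odd $q$, Lov\'asz \cite{lovasz-1979} proved that it is not attained, and that $C_0=\log\sqrt5$ for $q=5$. For $q\geq7$ the value of $C_0$ is unknown. Constructions can be found in \cite{baumert-et-al-1971}, \cite{bohman-2003} and, most recently, in \cite{itty-et-al}, \cite{buys-polak-zuiddam}, \cite{tandon}. The gap between Lov\'asz's bound and $\log(q/2)$ is also the main source of difficulty in \cite{dalai-polyanskiy}, where the reliability function is shown to be finite throughout this gap.

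In this paper we ask whether the rate lost in that gap is lost for good, or whether it can be recovered when $W$ is used alongside another channel. Write $W\times V$ for the parallel combination of $W$ with a discrete memoryless channel (DMC) $V$. In the terminology of \cite{winter-yang}, the \emph{potential} zero-error capacity of $W$ is
\begin{equation}\label{eq:potential}
\Cp(W)=\sup_V\,\left[C_0(W\times V)-C_0(V)\right]\,.
\end{equation}
We call $V$ the helper. The helper is charged its full zero-error capacity, and neither feedback nor any other resource is allowed.

Shannon \cite{shannon-1956} conjectured that $C_0$ is additive, that is, $\Cp=C_0$ for all channels. Haemers \cite{haemers-1979} found a counterexample with $27$ inputs, and Alon \cite{alon-1998} later disproved the companion conjecture on sums of channels. The strongest general result on \eqref{eq:potential} that we know of is due to Ac\'in, Duan, Roberson, Sainz and Winter \cite{acin-et-al}, whose work implies that $\Cp$ is at least Lov\'asz's bound. For the pentagon this leaves the whole interval from $\log\sqrt5$ to $\log(5/2)$. To the best of our knowledge it was not known whether the pentagon violates Shannon's conjecture with any partner.

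Our main result is that $\Cp(W)=\log(q/w)$ for every channel of the form \eqref{eq:typewriter}. Additivity therefore fails for these channels by the largest conceivable amount. We stress that we do not determine $C_0(W)$ itself for odd $q\geq7$, nor do we improve the known bounds on it.

The material is organized as follows. Section \ref{sec:classical} collects the classical bounds and evaluates them for typewriter channels. In Section \ref{sec:LB_typewriter} we construct the helper, prove the main result and deduce a characterization of perfect graphs. In Section \ref{sec:LB_general} we show that the construction is an instance of a general duality, which does for Haemers' bound what \cite{acin-et-al} does for Lov\'asz's. In Section \ref{sec:UB} we return to the typewriter channel without a helper and bound the length of codes which come close to the packing bound.

\section{Classical bounds and Shannon's additivity conjecture}\label{sec:classical}

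\subsection{Background on parallel channels}

The confusability graph $G$ of a channel joins two inputs when they can produce the same output. Every finite graph arises in this way. We write $u\simeq v$ when $u$ and $v$ are equal or adjacent. Parallel channels correspond to the strong product $G\boxtimes H$, in which $(u,u')\simeq(v,v')$ if and only if $u\simeq v$ and $u'\simeq v'$. We write $G^n$ for the $n$-th strong power and $\alpha$ for the independence number. Then $C_0=\log\Theta(G)$ and $\Cp=\log\Thp(G)$, where
\begin{equation}
\Theta(G)=\sup_n\alpha(G^n)^{1/n}\,,\qquad \Thp(G)=\sup_H\frac{\Theta(G\boxtimes H)}{\Theta(H)}\,.
\end{equation}

Three upper bounds on $\Theta(G)$ are classical. The first two are Shannon's fractional packing number $\alpha^*(G)$ and Lov\'asz's function $\theta(G)$. For the third, say that a matrix $M$ indexed by the vertices \emph{fits} $G$ if $M_{uv}=0$ whenever $u\not\simeq v$. Haemers \cite{haemers-1979}, \cite{haemers-1981} proved that, over any field $\F$,
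\begin{equation}\label{eq:haemers}
\Theta(G)\leq\rank M\qquad\text{if $M$ fits $G$ and has no zero on the diagonal.}
\end{equation}
Allowing the entries of $M$ to be square blocks, and dividing by the least rank of a diagonal block, gives the fractional Haemers bound $\Hf(G;\F)$ of \cite{blasiak-thesis}, \cite{bukh-cox}. Like $\theta$, it is multiplicative under the strong product.

For the potential capacity one knows that
\begin{equation}\label{eq:known}
\theta(G)\leq\Thp(G)\leq\alpha^*(G)\,.
\end{equation}
The upper bound follows from $\alpha(G\boxtimes H)\leq\alpha^*(G)\alpha(H)$, see \cite{rosenfeld}. The lower bound follows from the identity $\sup_H\alpha(G\boxtimes H)/\theta(H)=\theta(G)$ of \cite{acin-et-al}. A helper whose capacity is bounded through $\theta$ can never give more than $\theta(G)$, since $\Theta(G\boxtimes H)\leq\theta(G)\theta(H)$. To go further one needs helpers whose capacity is below their Lov\'asz bound.

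\subsection{The classical bounds for typewriter channels}

The confusability graph $G_{q,w}$ of \eqref{eq:typewriter} has vertex set $\Z_q$, with $a\simeq b$ if and only if $a-b\in\{0,\pm1,\ldots,\pm(w-1)\}$. Thus $G_{q,2}$ is the cycle $C_q$, and $G_{2w+1,w}$ is the complement of $C_{2w+1}$. For odd $q\geq5$ we have \cite{lovasz-1979}
\begin{equation}\label{eq:theta_cycles}
\theta(C_q)=\frac{q\cos(\pi/q)}{1+\cos(\pi/q)}<\frac q2\,,\qquad
\theta(\overline{C_q})=1+\frac1{\cos(\pi/q)}<\frac{2q}{q-1}\,.
\end{equation}

The upper bound in \eqref{eq:known} can be checked directly here. Take an independent set of pairs $(\bm{x},\bm{u})$ in $G_{q,w}^n\boxtimes H^n$ and fix an output $\bm{y}\in\Z_q^n$. The pairs for which $\bm{x}$ can produce $\bm{y}$ have distinct and non-adjacent components $\bm{u}$, so there are at most $\alpha(H^n)$ of them. Each pair is counted for $w^n$ outputs. The set therefore has at most $(q/w)^n\alpha(H^n)$ elements, and
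\begin{equation}\label{eq:packing}
\Thp(G_{q,w})\leq q/w\,.
\end{equation}

\section{New lower (achievability) bounds on the potential capacity}\label{sec:LB}

Both bounds of this section use the same construction. We first apply it to typewriter channels, where everything is explicit, and then to arbitrary channels.

\subsection{Bound for typewriter channels}\label{sec:LB_typewriter}

\begin{theorem}\label{th:typewriter}
Let $G=G_{q,w}$ with $q\geq2w$, and let $H_r$ be the complement of $G^r$. Then, for all $r\geq1$,
\begin{equation}\label{eq:typewriter_bounds}
\alpha(G^r\boxtimes H_r)\geq q^r\,,\qquad \Theta(H_r)\leq\big(r(q-1)+1\big)\,w^r\,.
\end{equation}
Moreover, the channel \eqref{eq:typewriter} has potential zero-error capacity
\begin{equation}
\Cp(W)=\log(q/w)\,.
\end{equation}
\end{theorem}

The content of \eqref{eq:typewriter_bounds} is the second inequality. It is tight up to the linear factor, because $G^r$ has cliques of size $w^r$. We derive it from \eqref{eq:haemers}, using a matrix which fits the graph only to first order in a formal variable $t$.

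Let $G$ be any graph and $\F$ any field. A \emph{degenerate packing} of $G$ with parameters $(N,d)$ consists of vertices $v_1,\ldots,v_N$, not necessarily distinct, row vectors $\phi_1,\ldots,\phi_N$ and column vectors $\psi_1,\ldots,\psi_N$, all of length $d$ and with entries in $\F[t,t^{-1}]$, such that
\begin{equation}\label{eq:degenerate}
\phi_i\psi_j\in\delta_{ij}+t\,\F[t]\qquad\text{whenever } v_i\simeq v_j\,.
\end{equation}
The other products $\phi_i\psi_j$ are unrestricted, and may contain negative powers of $t$.

\begin{lemma}\label{lem:helper}
Suppose that $G$ has a degenerate packing with parameters $(N,d)$, and let $D$ be the difference between the largest and the smallest exponent of $t$ in $\phi_1,\ldots,\phi_N$. Let $H_r$ be the graph on $\{1,\ldots,N\}^r$ in which distinct $\bm{i},\bm{j}$ are non-adjacent if and only if $v_{i_k}\simeq v_{j_k}$ for all $k$. Then
\begin{equation}\label{eq:helper}
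\alpha(G^r\boxtimes H_r)\geq N^r\,,\qquad\Theta(H_r)\leq(rD+1)\,d^r\,,
\end{equation}
and $\Thp(G)\geq N/d$.
\end{lemma}

\begin{IEEEproof}
Consider the $N^r$ vertices $\big((v_{i_1},\ldots,v_{i_r}),\bm{i}\big)$ of $G^r\boxtimes H_r$. If two of them have confusable first components, their second components are non-adjacent by the definition of $H_r$. So they form an independent set.

Let $\Phi$ be the matrix with rows $\phi_i$ and $\Psi$ the matrix with columns $\psi_j$. Let $M$ be the coefficient of $t^0$ in $\Phi^{\otimes r}\Psi^{\otimes r}$, so that $M_{\bm{i}\bm{j}}$ is the constant term of $\prod_k\phi_{i_k}\psi_{j_k}$. If $\bm{i}=\bm{j}$, all factors lie in $1+t\,\F[t]$ and $M_{\bm{i}\bm{i}}=1$. If $\bm{i},\bm{j}$ are distinct and non-adjacent, then \eqref{eq:degenerate} applies in \emph{every} coordinate. All factors are then polynomials, one of them is divisible by $t$, and $M_{\bm{i}\bm{j}}=0$. Hence $M$ fits $H_r$. Now write $\Phi^{\otimes r}=\sum_s\Phi_st^s$ and $\Psi^{\otimes r}=\sum_s\Psi_st^s$. We have
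\begin{equation*}
M=\sum_s\Phi_s\Psi_{-s}\,.
\end{equation*}
At most $rD+1$ of the matrices $\Phi_s$ are non-zero, and each has $d^r$ columns. So $\rank M\leq(rD+1)d^r$, and \eqref{eq:haemers} completes the proof of \eqref{eq:helper}.

It remains to pass from $r$ copies of $G$ to one. By \eqref{eq:helper},
\begin{equation*}
\prod_{j=0}^{r-1}\frac{\Theta\big(G\boxtimes(G^j\boxtimes H_r)\big)}{\Theta(G^j\boxtimes H_r)}=\frac{\Theta(G^r\boxtimes H_r)}{\Theta(H_r)}\geq\frac{(N/d)^r}{rD+1}\,.
\end{equation*}
Every factor on the left is at most $\Thp(G)$. Taking $r$-th roots and letting $r\to\infty$ gives $\Thp(G)\geq N/d$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:typewriter}]
We build a degenerate packing over $\mathbb{Q}$ with parameters $(q,w)$ which uses each vertex $a\in\{0,\ldots,q-1\}$ once. For an integer $m\geq0$ let $\beta_m$ be the remainder of $m$ modulo $q-w$. Since $q-w\geq w$, any $w$ consecutive terms of this sequence are distinct. So the polynomials
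\begin{equation*}
p_a(z)=\prod_{j=1}^{w-1}\frac{z-\beta_{a+j}}{\beta_a-\beta_{a+j}}
\end{equation*}
are well defined, have degree $w-1$, and satisfy $p_a(\beta_a)=1$. Let $\phi_a$ be $t^a$ times the vector of coefficients of $p_a$, and let $\psi_b=t^{-b}(1,\beta_b,\ldots,\beta_b^{w-1})^T$. Then
\begin{equation*}
\phi_a\psi_b=t^{a-b}\,p_a(\beta_b)\,.
\end{equation*}
This equals $1$ for $a=b$ and lies in $t\,\mathbb{Q}[t]$ for $a>b$. If $a<b$ and $a\simeq b$, then $b=a+j$ or $b=a+j+(q-w)$ for some $1\leq j\leq w-1$. In both cases $\beta_b=\beta_{a+j}$, so $\phi_a\psi_b=0$. Thus \eqref{eq:degenerate} holds, with $D=q-1$.

For this packing the graph of Lemma \ref{lem:helper} is the complement of $G^r$. The lemma gives \eqref{eq:typewriter_bounds} and $\Thp(G)\geq q/w$, which matches \eqref{eq:packing}.
\end{IEEEproof}

\begin{remark}[The pentagon]
For $q=5$ and $w=2$, Lov\'asz's bound for the helper is $\theta(H_r)=5^{r/2}$, while \eqref{eq:typewriter_bounds} gives $\Theta(H_r)\leq(4r+1)2^r$. The second is smaller at $r=48$. Hence $\Theta(C_5\boxtimes H)>\sqrt5\,\Theta(H)$ for one of the graphs $H=C_5^j\boxtimes H_{48}$, $0\leq j<48$. Schrijver \cite{schrijver-2023} proved that $\Theta(G\boxtimes H)>\Theta(G)\Theta(H)$ if and only if the disjoint union of $G$ and $H$ has capacity larger than $\Theta(G)+\Theta(H)$. So the pentagon also violates Shannon's conjecture on sums of channels.
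\end{remark}

\begin{remark}
The ingredients of the proof have a history. Extracting one coefficient of a tensor power at polynomial cost is the standard way of passing from border rank to rank \cite{bini}. Matrices which vanish on only one side of the diagonal belong to the theory of Sperner capacity \cite{gargano-korner-vaccaro}. For the pentagon the $\beta_m$ take three values, and the resulting rank-two pattern is the one that bounds the Sperner capacity of the cyclic triangle \cite{calderbank-et-al}, \cite{blokhuis}. Tensor products with the same three-point configuration are used in \cite{berczi-et-al} to derive rank inequalities for matroids. The point here is that in the complement of a strong power, non-adjacency is a condition on all coordinates at once. The negative powers of $t$ then never multiply the entries that have to vanish.
\end{remark}

\begin{remark}[Reliability function]
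Let $w=2$ and let $q$ be odd. Used alone, $W$ has an error probability which decays at most exponentially at every rate above $\log\theta(C_q)$. By Theorem \ref{th:typewriter}, for every $\delta>0$ there is a DMC $V$ such that the reliability function of $W\times V$ is infinite at all rates below $\log(q/2)+C_0(V)-\delta$. The multiletter expurgated bound becomes infinite at the zero-error capacity (see \cite{dalai-polyanskiy}), so it is not additive over these pairs of channels either.
\end{remark}

Shannon proved additivity when one of the two graphs can be covered by as many cliques as its independence number. Theorem \ref{th:typewriter} shows that, among conditions inherited by induced subgraphs, nothing weaker is sufficient.

\begin{corollary}
A graph $G$ is perfect if and only if $\Theta(G'\boxtimes H)=\Theta(G')\Theta(H)$ for every induced subgraph $G'$ of $G$ and every graph $H$.
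\end{corollary}

\begin{IEEEproof}
If $G$ is perfect, then $\alpha(G')=\alpha^*(G')$, and \eqref{eq:known} gives $\Thp(G')=\Theta(G')$. If it is not, then by the strong perfect graph theorem \cite{spgt} it has an induced subgraph $G'$ equal to $C_q$ or $\overline{C_q}$ for some odd $q\geq5$. Both are typewriter graphs, so Theorem \ref{th:typewriter} and \eqref{eq:theta_cycles} give $\Thp(G')>\theta(G')\geq\Theta(G')$.
\end{IEEEproof}

\subsection{Bound for general channels}\label{sec:LB_general}

We now show that the value reached by Lemma \ref{lem:helper} is at least a rank bound of Haemers' type. Let $\mathcal{R}$ be a unital algebra over $\F$. A \emph{Sylvester rank function} \cite{malcolmson} assigns a non-negative real number $\rk X$ to every matrix $X$ over $\mathcal{R}$, in such a way that $\rk0=0$, $\rk1=1$ and
\begin{align}
\rk(XX')&\leq\min\{\rk X,\rk X'\}\,,\label{eq:ax_product}\\
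\rk(X\oplus X')&=\rk X+\rk X'\,,\label{eq:ax_sum}\\
\rk\begin{pmatrix}X&Z\\0&X'\end{pmatrix}&\geq\rk X+\rk X'\,.\label{eq:ax_triangular}
\end{align}
Define
\begin{equation}\label{eq:Hstar}
\Hs(G;\F)=\inf\frac{\rk M}{\min_v\rk M_{vv}}\,,
\end{equation}
where the infimum is over all such pairs $(\mathcal{R},\rk)$ and all matrices $M$ over $\mathcal{R}$ which fit $G$ and make the denominator positive. Restricting $\mathcal{R}$ to matrix algebras, with the normalized rank, gives $\Hf(G;\F)$. A version with von Neumann algebras was studied in \cite{gao-gribling-li}.

\begin{theorem}\label{th:general}
For every graph $G$ and every field $\F$,
\begin{equation}
\Thp(G)\geq\Hs(G;\F)\,.
\end{equation}
\end{theorem}

In words, any lower bound on the rank of fitting matrices that can be derived from \eqref{eq:ax_product}--\eqref{eq:ax_triangular} is achieved, in the limit, by zero-error codes with a helper.

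\begin{IEEEproof}
Let $\tau$ be the supremum of $N/d$ over all degenerate packings of $G$ over $\F$. By Lemma \ref{lem:helper}, $\tau\leq\Thp(G)<\infty$. Fix a rational $\tau'>\tau$. We will construct $\mathcal{R}$, $\rk$ and $M$ for which the ratio in \eqref{eq:Hstar} is at most $\tau'$. We first order matrices of linear forms by degeneration, then obtain a monotone function on them by duality, and finally extend it to a rank function. The first two steps follow the pattern of Strassen's theory of asymptotic spectra \cite{strassen}, \cite{zuiddam}.

\emph{Degeneration.} Take an indeterminate $\xi_{uv}$ for each ordered pair $u\simeq v$, and let $\Xi$ be the $\F$-span of these. A \emph{linear matrix} is a matrix with entries in $\Xi$, possibly with no rows or no columns. Let $\Lambda$ be the linear matrix with entry $\xi_{uv}$ when $u\simeq v$ and $0$ otherwise. We write $cA$ for the direct sum of $c$ copies of $A$. Write $A\preceq B$ if there are matrices $P,Q$ over $\F[t,t^{-1}]$ such that $PBQ-A$ contains only positive powers of $t$.

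This relation is preserved by direct sums. It is also transitive: to compose $A\preceq B$ with $B\preceq C$, first replace $t$ by a sufficiently high power of $t$ in the matrices that give $B\preceq C$. It has three further properties.
\begin{enumerate}
\item[(a)] $A\oplus B\preceq\left(\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right)$. Multiply the second block row by $t^{-1}$ and the second block column by $t$.
\item[(b)] For every linear matrix $A$ there is an integer $c_A$ with $A\preceq c_A\Lambda$. Indeed, $A$ is a sum of matrices $P\Lambda Q$ with constant $P,Q$, one for each indeterminate in each entry.
\item[(c)] If $\xi_{v_1v_1}\oplus\cdots\oplus\xi_{v_Nv_N}\preceq d\Lambda$, then $N\leq\tau d$.
\end{enumerate}
To see (c), write $P(d\Lambda)Q=\sum_{u\simeq v}\xi_{uv}P_uQ_v$, where $P_u$ has size $N\times d$ and $Q_v$ has size $d\times N$. Let $\phi_i$ be row $i$ of $P_{v_i}$ and $\psi_j$ column $j$ of $Q_{v_j}$. When $v_i\simeq v_j$, the product $\phi_i\psi_j$ is the coefficient of $\xi_{v_iv_j}$ in entry $(i,j)$. So \eqref{eq:degenerate} holds.

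\emph{A monotone function.} We claim that there is a real function $\rho$ on linear matrices such that
\begin{align}
\textstyle\sum_i\rho(A_i)&\leq\textstyle\sum_j\rho(B_j)\qquad\text{whenever }\bigoplus_iA_i\preceq\bigoplus_jB_j\,,\label{eq:rho1}\\
\rho(\xi_{vv})&\geq1\qquad\text{for all }v\,,\label{eq:rho2}\\
\rho(\Lambda)&\leq\tau'\,.\label{eq:rho3}
\end{align}
The lists in \eqref{eq:rho1} are finite and may be empty. Such a function is non-negative, monotone, additive over direct sums, and zero on zero matrices.

By (b), the conditions confine each unknown $\rho(A)$ to the interval $[0,c_A\tau']$. So if there is no solution, compactness gives a finite subsystem with no solution. By Farkas' lemma, some combination of its inequalities with non-negative integer coefficients cancels all unknowns and is false. Say that it uses \eqref{eq:rho2} $N_v$ times for each $v$ and \eqref{eq:rho3} $d$ times. The instances of \eqref{eq:rho1} add up to a single instance, with lists $(A_i)$ and $(B_j)$. Put
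\begin{equation*}
N=\sum_vN_v\,,\qquad\Delta=\bigoplus_vN_v\,\xi_{vv}\,,\qquad C=\bigoplus_iA_i\,.
\end{equation*}
That the combination is false means $N>\tau'd$. That the unknowns cancel means that $C\oplus d\Lambda$ and $\bigoplus_jB_j\oplus\Delta$ have the same summands. Hence $C\oplus\Delta\preceq C\oplus d\Lambda$. Applying this $m$ times and using (b),
\begin{equation*}
m\Delta\preceq C\oplus m\Delta\preceq C\oplus md\Lambda\preceq(c_C+md)\Lambda\,.
\end{equation*}
By (c), $mN\leq\tau(c_C+md)$ for all $m$. So $N\leq\tau d$, a contradiction, and the claim is proved.

Every linear matrix with one row has the form $\bm{\xi}Q$, where $Q$ is constant and $\bm{\xi}$ is the row of all the indeterminates. The same holds for columns. So there is $\kappa>0$ which bounds $\rho$ on all single rows and single columns. A matrix $A$ with one more row $a$ is obtained from $A\oplus a$ by adding columns. Therefore deleting a row decreases $\rho$ by at most $\kappa$, and likewise for a column.

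\emph{The rank function.} Let $\mathcal{R}$ be the algebra of matrices $\left(\begin{smallmatrix}a&\xi\\0&b\end{smallmatrix}\right)$ with $a,b\in\F$ and $\xi\in\Xi$. A matrix over $\mathcal{R}$ is a triple $X=(A,L,B)$ of matrices of equal size, with $A,B$ constant and $L$ linear. The product is
\begin{equation*}
(A,L,B)(A',L',B')=(AA',\,AL'+LB',\,BB')\,.
\end{equation*}
Let the rows of $P$ be a basis of the left kernel of $A$, let the columns of $Q$ be a basis of the right kernel of $B$, and put $L_X=PLQ$. Define
\begin{equation}
f(X)=\kappa\rank A+\kappa\rank B+\rho(L_X)\,.
\end{equation}
This does not depend on the choice of bases. It is additive over direct sums, and $f(0)=0$, $f(1)=2\kappa$. We show that $\rk=f/(2\kappa)$ satisfies the other two axioms.

For \eqref{eq:ax_product}, let $X'=(A',L',B')$. The left kernel of $AA'$ contains that of $A$, with codimension $e=\rank A-\rank AA'$. Choose a basis which extends $P$, and delete the $e$ additional rows of $L_{XX'}$. Since $PA=0$, what remains is $PLB'Q''$, where the columns of $Q''$ span the right kernel of $BB'$. The columns of $B'Q''$ lie in the right kernel of $B$, so $PLB'Q''\preceq L_X$. Thus $\rho(L_{XX'})\leq\rho(L_X)+\kappa e$. Together with $\rank BB'\leq\rank B$, this gives $f(XX')\leq f(X)$. Exchanging the roles of rows and columns gives $f(XX')\leq f(X')$.

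For \eqref{eq:ax_triangular}, let $Y=(A_Y,L_Y',B_Y)$ be the block triangular matrix with diagonal blocks $X$ and $X'$. Put
\begin{equation*}
e=\rank A_Y-\rank A-\rank A'\,,\qquad e'=\rank B_Y-\rank B-\rank B'\,.
\end{equation*}
Write vectors in two blocks. The left kernel of $A_Y$ contains all $(0,p')$ with $p'A'=0$, and no other vector with first block zero. By counting dimensions, its projection on the first block has codimension $e$ in the left kernel of $A$. Similarly, the right kernel of $B_Y$ contains all $(s,0)$ with $Bs=0$, and its projection on the second block has codimension $e'$ in the right kernel of $B'$. Choose bases of the two kernels which end with the vectors $(0,p')$ and begin with the vectors $(s,0)$, respectively. In these bases $L_Y$ is block upper triangular. Up to a change of bases, its diagonal blocks are $L_X$ with $e$ rows deleted and $L_{X'}$ with $e'$ columns deleted. By (a),
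\begin{equation*}
\rho(L_Y)\geq\rho(L_X)-\kappa e+\rho(L_{X'})-\kappa e'\,,
\end{equation*}
which says that $f(Y)\geq f(X)+f(X')$.

Finally, $M=(0,\Lambda,0)$ fits $G$. It has $f(M)=\rho(\Lambda)\leq\tau'$ and $f(M_{vv})=\rho(\xi_{vv})\geq1$. So $\Hs(G;\F)\leq\tau'$, and we conclude by letting $\tau'$ decrease to $\tau$.
\end{IEEEproof}

Theorem \ref{th:general} has a weaker form which is a finite linear program, of the kind used for index coding by Blasiak, Kleinberg and Lubetzky \cite{bkl}.

\begin{corollary}\label{cor:LP}
Let $G$ have vertex set $\mathcal{X}$. Then $\Thp(G)\geq\min g(\mathcal{X})$, where the minimum is over all non-decreasing submodular functions $g$ on the subsets of $\mathcal{X}$ such that $g(\emptyset)=0$ and
\begin{equation*}
g(S\cup\{v\})\geq g(S)+1\qquad\text{whenever $u\not\simeq v$ for all $u\in S$.}
\end{equation*}
\end{corollary}

\begin{IEEEproof}
Given $M$ as in \eqref{eq:Hstar}, let $M_S$ be formed by the rows indexed by $S$, and put $g(S)=\rk M_S/\min_v\rk M_{vv}$. This is non-decreasing by \eqref{eq:ax_product}. If $u\not\simeq v$ for all $u\in S$, column $v$ of $M_S$ is zero, and the displayed inequality follows from \eqref{eq:ax_triangular}. For submodularity, start from $M_S\oplus M_T$ and add the second block column to the first. For each $v\in S\cap T$, subtract the first copy of row $v$ from the second. After reordering rows, the result is block triangular with diagonal blocks $M_{S\cup T}$ and $M_{S\cap T}$. Now apply \eqref{eq:ax_product}--\eqref{eq:ax_triangular}.
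\end{IEEEproof}

\begin{remark}[What is left open]
By \eqref{eq:known} and Theorem \ref{th:general},
\begin{equation*}
\max\Big\{\theta(G),\ \sup_\F\Hs(G;\F)\Big\}\leq\Thp(G)\leq\alpha^*(G)\,.
\end{equation*}
We do not know whether $\Thp=\alpha^*$ for all graphs, nor whether $\Hs=\Hf$. Apart from the latter question, the left hand side is all that the bounds of Lov\'asz and Haemers can certify. Indeed, if the capacity of the helper $H$ is bounded by $\theta(H)$ or $\Hf(H;\F)$, multiplicativity shows that the ratio obtained is at most $\theta(G)$ or $\Hf(G;\F)$, respectively.
\end{remark}

\section{New upper (converse) bound without a helper}\label{sec:UB}

By \eqref{eq:typewriter_bounds}, with a helper there are codes of every length $r$ within a factor linear in $r$ of the packing bound. We now ask how close to that bound the channel can come by itself.

Let $w=2$ and let $q\geq5$ be odd. A code $\Code\subseteq\Z_q^n$ has zero error when the cubes $\bm{x}+\{0,1\}^n$, $\bm{x}\in\Code$, are disjoint. The fraction of outputs that they leave uncovered is
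\begin{equation}
\eta=1-|\Code|\,(2/q)^n\,.
\end{equation}
Two lower bounds on $\eta$ are classical. The cubes meet each axis-parallel line in disjoint pairs of points, so $\eta\geq1/q$. Lov\'asz's bound gives $\eta\geq1-(1-\tan^2(\pi/2q))^n$, which is about $\pi^2n/(4q^2)$ for $n\ll q^2$. In the other direction, when $q=2^n+1$ the code $\{\bm{x}:\sum_j2^{j-1}x_j=0\}$ of Baumert et al.\ \cite{baumert-et-al-1971} has $\eta=1/q$. The two lower bounds leave open the possibility of keeping $\eta=O(1/q)$ up to lengths of order $q$. The next theorem excludes it.

\begin{theorem}\label{th:converse}
Let $q\geq5$ be odd. Every zero-error code of length $n$ for $C_q$ with $\eta\leq1/26$ satisfies
\begin{equation}\label{eq:converse}
\eta^2\log\frac1\eta\geq\frac{n}{416\,(q+1)^2}\,.
\end{equation}
In particular, if $\eta\leq c/q$ and $q\geq26c$, then $n\leq600\,c^2\log q$.
\end{theorem}

Thus $\eta$ is at least of order $q^{-1}\sqrt{n/\log q}$ for $n\leq q^2$. This is of larger order than both classical bounds when $\log q\ll n\ll q^2/\log q$. The code of \cite{baumert-et-al-1971} shows that it is of the right order when $n=\log(q-1)$.

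\begin{IEEEproof}
We associate with the code a probability distribution on frequencies, compute some of its moments exactly, and compare them with the effect of the odd length of the cycle on a single coordinate.

For $U\subseteq\{1,\ldots,n\}$ define $f_U:\Z_q^n\to\{0,\pm1\}$ by
\begin{equation*}
f_U(\bm{x}+\bm{z})=(-1)^{\sum_{j\in U}z_j}\,,\qquad\bm{x}\in\Code\,,\ \bm{z}\in\{0,1\}^n\,,
\end{equation*}
and $f_U=0$ at uncovered points. Put $K=2^n|\Code|$, so that $\sum_{\bm{y}}f_U(\bm{y})^2=K$ for every $U$. Let $\hat f(\bm{\omega})=\sum_{\bm{y}}f(\bm{y})e^{2\pi i\langle\bm{\omega},\bm{y}\rangle/q}$, and set $\gamma_j=\pi\omega_j/q$ and $T_j=\tan^2\gamma_j$. The latter is finite because $q$ is odd. Each $f_U$ is the convolution of the indicator of $\Code$ with a product function, so
\begin{equation}\label{eq:fourier}
|\hat f_U(\bm{\omega})|^2=|\hat f_\emptyset(\bm{\omega})|^2\prod_{j\in U}T_j\,.
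\end{equation}
Give $\bm{\omega}$ the probability $|\hat f_\emptyset(\bm{\omega})|^2/(q^nK)$. Then $\bm{\omega}=\bm{0}$ has probability $1-\eta$. By \eqref{eq:fourier} and Parseval's identity, $\EE\prod_{j\in U}T_j=1$ for all $U$. Hence, for every real $\lambda$,
\begin{equation}\label{eq:generating}
\EE\prod_{j=1}^n(1+\lambda T_j)=(1+\lambda)^n\,.
\end{equation}
The choice $\lambda=-\tan^2(\pi/2q)$ makes every factor non-negative and gives Lov\'asz's bound. We will use a positive $\lambda$ instead.

Fix $j$ and an even integer $h$ with $2\leq h\leq q+1$. Let $\bm{e}_j$ be the $j$-th unit vector and write $f=f_{\{j\}}$. For even $k\leq h$ we have $|\sin k\gamma|\leq k|\cos\gamma|$, and so
\begin{equation}\label{eq:shift_upper}
\sum_{\bm{y}}|f(\bm{y}+k\bm{e}_j)-f(\bm{y})|^2=4K\,\EE\left[T_j\sin^2k\gamma_j\right]\leq4K\,\EE\min(T_j,h^2)\,.
\end{equation}
Since $f$ takes integer values, \eqref{eq:shift_upper} also bounds the sum of the absolute differences. On the other hand, $f$ changes sign across every cube in direction $j$, which gives $\sum_{\bm{y}}|f(\bm{y}+\bm{e}_j)-f(\bm{y})|\geq K$. A shift by $1$ is a shift by $q+1$, and this is a composition of $\lceil(q+1)/h\rceil\leq2(q+1)/h$ even shifts of size at most $h$. By the triangle inequality,
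\begin{equation*}
\EE\min(T_j,h^2)\geq\frac{h}{8(q+1)}\,.
\end{equation*}
As $\log(1+u)\geq\min(u,1)$ for $u\geq0$, it follows that
\begin{equation}\label{eq:one_coordinate}
\EE\log\left(1+\frac{T_j}{h^2}\right)\geq\frac1{8h(q+1)}\,.
\end{equation}

The logarithm in \eqref{eq:one_coordinate} vanishes at $\bm{\omega}=\bm{0}$. Conditioning on $\bm{\omega}\neq\bm{0}$ therefore divides its mean by $\eta$. Summing over $j$, and using Jensen's inequality and \eqref{eq:generating} with $\lambda=h^{-2}$, we obtain
\begin{equation}\label{eq:jensen}
\frac{n}{8h\eta(q+1)}\leq\log\EE\bigg[\prod_j\Big(1+\frac{T_j}{h^2}\Big)\,\bigg|\,\bm{\omega}\neq\bm{0}\bigg]\leq\frac{3n}{2h^2}+\log\frac1\eta\,.
\end{equation}
Let $x=\eta(q+1)$, which exceeds $1$, and choose an even $h$ in $[24x,26x]$. Then $h\leq q+1$, because $\eta\leq1/26$. The term $3n/(2h^2)$ is at most half of the left hand side of \eqref{eq:jensen}. Hence
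\begin{equation*}
\log\frac1\eta\geq\frac n{16xh}\geq\frac n{416x^2}\,,
\end{equation*}
which is \eqref{eq:converse}. The last statement follows from $\log(1/\eta)\leq\log q$ and $q+1\leq6q/5$.
\end{IEEEproof}

\begin{remark}
The order $\sqrt n/q$ is familiar from parallel repetition of the odd cycle game and from the related problem of foams on the torus \cite{raz}, \cite{kindler-et-al}. Theorem \ref{th:converse} says nothing for $n\gg q^2$, where good codes cover an exponentially small fraction of the outputs. It therefore does not improve Lov\'asz's bound on $C_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{dalai-polyanskiy}
M.~Dalai and Y.~Polyanskiy, ``Bounds on the reliability function of typewriter channels,'' arXiv:1702.07703, 2017.

\bibitem{shannon-1956}
C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inform. Theory}, vol.~2, pp. 8--19, 1956.

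\bibitem{lovasz-1979}
L.~Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inform. Theory}, vol.~25, pp. 1--7, 1979.

\bibitem{baumert-et-al-1971}
L.~D. Baumert, R.~J. McEliece, E.~Rodemich, H.~C. Rumsey, Jr., R.~Stanley, and H.~Taylor, ``A combinatorial packing problem,'' \emph{SIAM-AMS Proc.}, vol.~4, pp. 97--108, 1971.

\bibitem{bohman-2003}
T.~Bohman, ``A limit theorem for the Shannon capacities of odd cycles I,'' \emph{Proc. Amer. Math. Soc.}, vol. 131, pp. 3559--3569, 2003.

\bibitem{itty-et-al}
N.~Itty, C.~D. Rosin, C.~Carstensen, and D.~Reichman, ``Improved lower bounds for the Shannon capacity of odd cycles,'' arXiv:2607.21517, 2026.

\bibitem{buys-polak-zuiddam}
P.~Buys, S.~Polak, and J.~Zuiddam, ``Lean-verified lower bounds for the Shannon capacity of odd cycles,'' arXiv:2607.29681, 2026.

\bibitem{tandon}
R.~Tandon, ``Strengthening recursive constructions for zero-error Shannon capacity,'' arXiv:2608.30273, 2026.

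\bibitem{winter-yang}
A.~Winter and D.~Yang, ``Potential capacities of quantum channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, pp. 1415--1424, 2016.

\bibitem{haemers-1979}
W.~Haemers, ``On some problems of Lov\'asz concerning the Shannon capacity of a graph,'' \emph{IEEE Trans. Inform. Theory}, vol.~25, pp. 231--232, 1979.

\bibitem{alon-1998}
N.~Alon, ``The Shannon capacity of a union,'' \emph{Combinatorica}, vol.~18, pp. 301--310, 1998.

\bibitem{acin-et-al}
A.~Ac\'in, R.~Duan, D.~E. Roberson, A.~B. Sainz, and A.~Winter, ``A new property of the Lov\'asz number and duality relations between graph parameters,'' \emph{Discrete Appl. Math.}, vol. 216, pp. 489--501, 2017.

\bibitem{haemers-1981}
W.~Haemers, ``An upper bound for the Shannon capacity of a graph,'' in \emph{Algebraic Methods in Graph Theory (Szeged, 1978)}, North-Holland, 1981, pp. 267--272.

\bibitem{blasiak-thesis}
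A.~Blasiak, ``A graph-theoretic approach to network coding,'' Ph.D. dissertation, Cornell University, 2013.

\bibitem{bukh-cox}
B.~Bukh and C.~Cox, ``On a fractional version of Haemers' bound,'' \emph{IEEE Trans. Inform. Theory}, vol.~65, pp. 3340--3348, 2019.

\bibitem{rosenfeld}
M.~Rosenfeld, ``On a problem of C. E. Shannon in graph theory,'' \emph{Proc. Amer. Math. Soc.}, vol.~18, pp. 315--319, 1967.

\bibitem{schrijver-2023}
A.~Schrijver, ``On the Shannon capacity of sums and products of graphs,'' \emph{Indag. Math.}, vol.~34, pp. 37--41, 2023.

\bibitem{bini}
D.~Bini, ``Relations between exact and approximate bilinear algorithms. Applications,'' \emph{Calcolo}, vol.~17, pp. 87--97, 1980.

\bibitem{gargano-korner-vaccaro}
L.~Gargano, J.~K\"orner, and U.~Vaccaro, ``Qualitative independence and Sperner problems for directed graphs,'' \emph{J. Combin. Theory Ser. A}, vol.~61, pp. 173--192, 1992.

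\bibitem{calderbank-et-al}
A.~R. Calderbank, P.~Frankl, R.~L. Graham, W.-C.~W. Li, and L.~A. Shepp, ``The Sperner capacity of linear and nonlinear codes for the cyclic triangle,'' \emph{J. Algebraic Combin.}, vol.~2, pp. 31--48, 1993.

\bibitem{blokhuis}
A.~Blokhuis, ``On the Sperner capacity of the cyclic triangle,'' \emph{J. Algebraic Combin.}, vol.~2, pp. 123--124, 1993.

\bibitem{berczi-et-al}
K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, C.~Padr\'o, and T.~Schwarcz, ``Interaction between skew-representability, tensor products, extension properties, and rank inequalities,'' arXiv:2507.10709, 2025.

\bibitem{spgt}
M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas, ``The strong perfect graph theorem,'' \emph{Ann. of Math.}, vol. 164, pp. 51--229, 2006.

\bibitem{malcolmson}
P.~Malcolmson, ``Determining homomorphisms to skew fields,'' \emph{J. Algebra}, vol.~64, pp. 399--413, 1980.

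\bibitem{gao-gribling-li}
L.~Gao, S.~Gribling, and Y.~Li, ``On a tracial version of Haemers bound,'' \emph{IEEE Trans. Inform. Theory}, vol.~68, pp. 6585--6604, 2022.

\bibitem{strassen}
V.~Strassen, ``The asymptotic spectrum of tensors,'' \emph{J. Reine Angew. Math.}, vol. 384, pp. 102--152, 1988.

\bibitem{zuiddam}
J.~Zuiddam, ``The asymptotic spectrum of graphs and the Shannon capacity,'' \emph{Combinatorica}, vol.~39, pp. 1173--1184, 2019.

\bibitem{bkl}
A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Broadcasting with side information: bounding and approximating the broadcast rate,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, pp. 5811--5823, 2013.

\bibitem{raz}
R.~Raz, ``A counterexample to strong parallel repetition,'' \emph{SIAM J. Comput.}, vol.~40, pp. 771--777, 2011.

\bibitem{kindler-et-al}
G.~Kindler, R.~O'Donnell, A.~Rao, and A.~Wigderson, ``Spherical cubes and rounding in high dimensions,'' in \emph{Proc. 49th IEEE Symp. Found. Comput. Sci.}, 2008, pp. 189--198.

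\end{thebibliography}

\end{document}
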